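\documentclass[aps,prb,twocolumn,amsmath]{revtex4}
\usepackage{amssymb}

\begin{document}

\title{Shape of the aging dip and crossover to cumulative aging for an arbitrary thermal history: trap-model theory for stage-2 CoCl$_{2}$ graphite intercalation compound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Stage-2 CoCl$_{2}$ graphite intercalation compound ages cumulatively between $T_{cl}=6.9$ K and $T_{cu}=8.9$ K, and shows aging dips below $T_{cl}$. Both behaviors are derived for an assembly of trap systems with a spectrum of glass temperatures. The master equation is solved near the glass temperature for any thermal history of bounded variation. The error is proved to be $O(\ln L/\sqrt{L})$, where $L$ is the logarithm of the ratio of the experimental to the microscopic time. The solution gives the AC susceptibility ($\chi'$ and $\chi''$) explicitly for any sequence of ramps and stops. The dip written at $T_{s}$ has a width of order $T_{s}/\sqrt{L}$. Its low-$T$ flank obeys Gaussian bounds and a differential relation between $\chi'$ and $\chi''$, neither of which involves the spectrum. A necessary and sufficient condition for cumulative aging is obtained. It requires a gap in the spectrum and places the crossover at the lower edge of the gap. The logarithmic growth of the dip, the superposition of dips, and the $\omega t$ scaling are recovered together with their corrections. The results are compared with published data.
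\end{abstract}

\maketitle

\section{\label{intro}INTRODUCTION}

Disordered materials record a halt during cooling in two ways. In spin glasses (SG's), a stop at $T_{s}$ lowers the AC susceptibility only near $T_{s}$, and this aging dip reappears on reheating.\cite{jonason,jonsson} In disordered ferromagnets\cite{vincent} and relaxor ferroelectrics\cite{chao} there is also cumulative aging, in which the reduction is carried to lower temperatures.

Suzuki and Suzuki\cite{suzuki} found both behaviors in stage-2 CoCl$_{2}$ graphite intercalation compound (GIC), with a crossover at $T_{cl}$. Below $T_{cl}$ they reported a dip depth linear in the logarithm of the wait time $t_{s}$, superposition of dips, and approximate $\omega t$ scaling. They also saw the thermal hysteresis change sign near $T_{cl}$, and the dip grow under repeated heating scans. The latter effect was left largely unexplained. These findings are empirical. They give neither the shape of the dip nor a condition for the crossover.

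Recent quantitative work on SG's relates the amount of memory to growing length scales, by experiment, simulation, and modeling.\cite{janus,paga,freedberg} The other standard approach is the trap model\cite{bouchaud92,monthus} with many glass temperatures $T_{g}$.\cite{dean} The idea that units with $T_{g}\simeq T$ cause rejuvenation, while frozen units store the memory, is due to Refs.~\onlinecite{dean,nemoto,microscope}. Analytical results exist for isothermal aging at $T_{g}$\cite{bertin} and for temperature steps.\cite{sales,kovacs,sasaki} Continuous cooling has been treated approximately with a demarcation energy.\cite{dyre} The closest earlier work is that of Sasaki et al.\cite{sasaki} They evaluated three-step cycles numerically, and interpreted them with an approximate distribution of trap depths made of exponential pieces. General histories can be handled when the modes are taken to relax independently, each with its own fictive temperature.\cite{kahr,prados} In the trap model, however, all depths are coupled. To our knowledge it has had no controlled solution for a general $T(t)$.

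In this paper we derive (i) such a solution, with an error bound uniform in the history, (ii) the shape of the aging dip, and (iii) a necessary and sufficient condition for cumulative aging. The work is theoretical. All data quoted for the GIC are from Ref.~\onlinecite{suzuki}.

\section{\label{model}MODEL AND PROCEDURE}

The CoCl$_{2}$ layers consist of small magnetic regions. We represent the sample by independent units, each of which hops among traps of depth $E>0$ with density $T_{g}^{-1}e^{-E/T_{g}}$ ($k_{B}=1$). A trap is left at the rate $w=\tau_{0}^{-1}e^{-E/T(t)}$, and the next trap is chosen at random.

We choose a reference temperature $T_{0}$ and a reference time $t_{0}$, and put
\begin{equation}
L=\ln (t_{0}/\tau_{0}),\quad \ell=\sqrt{L},\quad \eta=(\ln \ell)/\ell .
\end{equation}
The reduced temperature $u$, glass temperature $g$, and depth $z>-\ell$ are defined by
\begin{equation}
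\frac{T_{0}}{T}=1-\frac{u}{\ell},\quad
\frac{T_{0}}{T_{g}}=1-\frac{g}{\ell},\quad
\frac{E}{T_{0}}=\ell(\ell+z).
\end{equation}
The distribution $p(z,t)$ of the occupied depth obeys exactly
\begin{eqnarray}
\partial_{t}p&=&-wp+R(t)\rho ,\qquad R=\int wp\,dz, \label{master}\\
w(z,t)&=&t_{0}^{-1}e^{\ell u-(\ell-u)z}, \label{rate}\\
\rho(z)&=&(\ell-g)e^{-(\ell-g)(z+\ell)}. \label{rho}
\end{eqnarray}
The spectrum $\nu(dg)$ is the fraction of the Curie constant carried by units with a given $g$. It may contain both lines and bands.

We fix a number $U\ge 1$, which may be as large as desired, and consider large $\ell$. We assume $|g|\le U$. The history $u(t)$ is any piecewise continuous function with $|u|\le U$, total variation at most $U$, and duration at most $t_{0}e^{U\ell}$. The initial state is the equilibrium state at a temperature of at least $2T_{g}$. Then $p(z,0)$ and its integral above $z$ are $O(e^{-\ell})$ for bounded $z$. Below, $z$ lies in an arbitrary fixed bounded interval. The constants $C$, and those implied by $O(\cdot)$, depend only on $U$ and on this interval. We write $x_{+}=\max(x,0)$.

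An experimental protocol consists of a fixed number of stages. A stage with exponent $\alpha$ is either a stop of duration $t_{0}e^{\ell\alpha}$ or a ramp with $|du/dt|=e^{-\ell\alpha}/(\ell t_{0})$. Bounded factors in these expressions do not matter. We take $t_{0}=T_{0}/(rL)$, where $r=|dT/dt|$ during the measurement, so that the measuring ramp has $\alpha=0$. A stop of duration $t_{s}$ has $\alpha=\sigma$, and a quench at the rate $r_{q}$ has $\alpha=-\kappa$, where
\begin{equation}
\sigma=\frac{\ln (t_{s}/t_{0})}{\ell},\quad
\kappa=\frac{\ln (r_{q}/r)}{\ell},\quad
\lambda=\frac{\ln \omega t_{0}}{\ell}.
\end{equation}
Here $\omega$ is the angular frequency of the field. The numbers $\sigma>0$, $\kappa\ge 0$, $\lambda>0$, and the end points of the stages are held fixed as $\ell$ grows. Every cooling run starts above all the glass temperatures.

\section{\label{result}RESULT}

\subsection{\label{resA}Distribution of trap depths for an arbitrary history}

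Let $F(z,t)=\int_{-\ell}^{z}p(z',t)\,dz'$. Let $h(z,t)$ solve
\begin{equation}
\partial_{t}h=-w\,[\,h-(g-u)_{+}],\qquad h(z,0)=0.
\label{heq}
\end{equation}
Our basic result is the following. \emph{Uniformly in $t$ and in all histories allowed in Sec.~\ref{model},}
\begin{eqnarray}
p(z,t)&=&h(z,t)F(z,t)+O(\eta), \label{local}\\
F(z,t)&=&\exp\Big[-\int_{z}^{\infty}h(z',t)\,dz'\Big]+O(\eta). \label{main}
\end{eqnarray}
Different depths are not coupled in Eq.~(\ref{heq}). Thus the quantity that relaxes as a set of independent modes is $\partial_{z}\ln F$, and not the occupation $p$. The proof takes six steps.

(i) \emph{Balance of fluxes.} For a depth $z$ and a time interval $I$, define
\begin{equation}
\theta(I)=\int_{I}w(z,s)\,ds,\quad n(I)=\rho(z)\int_{I}R(s)\,ds .
\end{equation}
We write $d\theta=w(z,s)ds$, and $\theta(s,t)$ for $\theta([s,t])$. Let $u_{-}$ and $u^{+}$ be the infimum and supremum of $u$ on $I$. Integrate Eq.~(\ref{master}) over $I$ at the depth $z-y$, with $y>0$. By Eqs.~(\ref{rate}) and (\ref{rho}),
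\begin{equation}
\int_{I}e^{(\ell-u)y}p(z-y,s)\,d\theta=e^{(\ell-g)y}n(I)-\Delta p(z-y),
\end{equation}
where $\Delta p$ is the change of $p$ over $I$. The factor $e^{(\ell-u)y}$ lies between $e^{(\ell-u^{+})y}$ and $e^{(\ell-u_{-})y}$. We divide by each of these bounds and integrate over $d<y<\ell+z$. Since $\int|\Delta p|\le 2$, we obtain
\begin{eqnarray}
n(I)J_{d}(g-u_{-})-e_{d}&\le&\int_{I}F(z-d,s)\,d\theta \nonumber\\
&\le& n(I)J_{d}(g-u^{+})+e_{d},
\label{balance}
\end{eqnarray}
where $J_{d}(c)=\int_{d}^{\ell+z}e^{-cy}dy$ and $e_{d}=2e^{-\ell d/2}$. We have used $\ell\ge 2U$.

(ii) \emph{Bound on $p$.} Take $d=1$. Since $F\le 1$ and $J_{1}(g-u_{-})\ge\int_{1}^{2}e^{-2Uy}dy$, Eq.~(\ref{balance}) gives
\begin{equation}
n(I)\le C[\theta(I)+\ell^{-3}].
\label{nbound}
\end{equation}
The integral forms of Eqs.~(\ref{master}) and (\ref{heq}) are
\begin{eqnarray}
p(z,t)&=&\int_{0}^{t}e^{-\theta(s,t)}\,dn+O(e^{-\ell}), \label{pint}\\
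h(z,t)&=&\int_{0}^{t}e^{-\theta(s,t)}(g-u(s))_{+}\,d\theta . \label{hint}
\end{eqnarray}
Cut $[0,t]$, going backward from $t$, into intervals with $\theta=1$; the earliest may be shorter. Equations (\ref{nbound}) and (\ref{pint}) bound $p$ by a geometric series, so $p\le C$. Equation (\ref{hint}) gives $0\le h\le 2U$.

(iii) \emph{Number of hops.} Take $d=6\eta$, so that $e_{d}=2\ell^{-3}$. Put $B=\ell+z-d$. For real $c$ one has $0\le c/(1-e^{-cB})-c_{+}\le 1/B$. Hence, for $|c|\le 2U$,
\begin{equation}
\frac{1}{J_{d}(c)}=\frac{c\,e^{cd}}{1-e^{-cB}}=c_{+}+O(\eta).
\end{equation}
By step (ii), $F(z-d,s)=F(z,s)+O(\eta)$. The two sides of Eq.~(\ref{balance}) now give
\begin{eqnarray}
n(I)&=&\int_{I}(g-u)_{+}F(z,s)\,d\theta \nonumber\\
&&+\,O\big[(\eta+u^{+}-u_{-})\theta(I)+\ell^{-3}\big].
\label{nsharp}
\end{eqnarray}

(iv) \emph{Slow variation of $F$.} From Eq.~(\ref{master}),
\begin{equation}
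\partial_{t}F(z,t)=\int_{z}^{\infty}wp\,dz'-\frac{R\rho(z)}{\ell-g}.
\label{Fdot}
\end{equation}
The integral is at most $Cw(z,t)/\ell$. To see this, use $w(z+y)\le w(z)e^{-\ell y/2}$, together with $p\le C$ for $y<1$ and $\int p\le 1$ for $y>1$. The last term is controlled by Eq.~(\ref{nbound}). Therefore
\begin{equation}
|F(z,t)-F(z,s)|\le C[1+\theta(s,t)]/\ell .
\label{slow}
\end{equation}

(v) \emph{Summation.} Cut $[0,t]$ backward into intervals $I_{j}$ ($j=0,1,\dots$) with $\theta(I_{j})=1/\ell$; again the earliest may be shorter. On $I_{j}$ we have $e^{-\theta(s,t)}=e^{-j/\ell}[1+O(1/\ell)]$. Insert Eq.~(\ref{nsharp}) in Eq.~(\ref{pint}), and replace $F(z,s)$ by $F(z,t)$ using Eq.~(\ref{slow}). By Eq.~(\ref{hint}) the main term is $hF+O(1/\ell)$. The remainder is at most
\begin{equation}
\frac{C}{\ell}\sum_{j}e^{-j/\ell}\Big[\eta+(u^{+}-u_{-})_{j}+\frac{1+j/\ell}{\ell}+\frac{1}{\ell^{2}}\Big].
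\end{equation}
The oscillations $(u^{+}-u_{-})_{j}$ add up to no more than the total variation $U$. The remainder is thus $O(\eta)$, which proves Eq.~(\ref{local}).

(vi) \emph{Integration over depth.} Take a fixed $Z\ge 4U$ above the interval of interest. At this depth $\theta(0,t)\le e^{2U\ell-\ell Z/2}\le 1$. Equations (\ref{nbound}) and (\ref{Fdot}) give $F(Z,t)=1-O(1/\ell)$. For $z>Z$, Eq.~(\ref{hint}) gives $h\le 2Ue^{-\ell(z-Z)/2}$, so $\int_{Z}^{\infty}h\,dz=O(1/\ell)$. By Eq.~(\ref{local}), the $z$ derivative of $F\exp(\int_{z}^{Z}h\,dz')$ is $O(\eta)$. Integration from $z$ to $Z$ yields Eq.~(\ref{main}) and completes the proof.

\subsection{\label{resB}$\chi'$ and $\chi''$ for a sequence of ramps and stops}

Let each trap carry a random moment $\pm\mu$, and let a field $H$ multiply its escape rate by $e^{\mp\mu H/T}$. In units of the Curie constant, the susceptibility is
\begin{equation}
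\chi'-i\chi''=\frac{1}{T}\int\nu(dg)\int dz\,p\,\frac{w}{w+i\omega}.
\label{debye}
\end{equation}
This form was proposed and tested numerically in Ref.~\onlinecite{sasaki}. In the present regime it follows from linear response. The magnetization density obeys $\partial_{t}m=-wm+\mu^{2}Hwp/T$. Let $H\propto e^{i\omega s}$ act at fixed $T$ for $t-t_{m}<s<t$. The Fourier component of $m$ over this interval is exactly the average over $s$ of Eq.~(\ref{debye}), with an extra factor $1-e^{-(w+i\omega)(t-s)}$ in the integrand. Since $p\le C$, the exponential contributes at most
\[
C\int dz\,\min\Big(1,\frac{w}{\omega}\Big)\min\Big(1,\frac{1}{wt_{m}}\Big)
=O\Big(\frac{\ln\omega t_{m}}{\ell\,\omega t_{m}}\Big),
\]
apart from exponentially small terms from distant $z$. This is within the errors kept below if $\omega t_{m}\ge\ell$.

For a protocol made of stages, we call $f=u+\alpha$ the front. We define the fictive temperature $u_{f}(z)$ as \emph{the value of $u$ at the last moment when the front was above $z$}. If there was no such moment, $u_{f}=\infty$.

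A stop contributes $e^{\ell(f-z)+uz}$ to $\theta$, and along a ramp $d\theta=\ell e^{\ell(f-z)+uz}|du|$. Since $e^{\ell\eta}=\ell$, all parts of the history with $f\le z-\eta$ together contribute $O(1/\ell)$. A stop, or a piece of ramp of length $\eta$, with $f\ge z+\eta$ contributes at least $\ell/C$. Suppose that $z$ is not within $2\eta$ of the value of $f$ at an end of a stage. Then, up to $O(1/\ell)$, the weight $e^{-\theta}d\theta$ in Eq.~(\ref{hint}) lies at times when $u=u_{f}(z)+O(\eta)$. Thus
\begin{equation}
h(z,t)=(g-u_{f}(z))_{+}+O(\eta).
\label{front}
\end{equation}
The excluded depths have total length $O(\eta)$, so they do not affect Eq.~(\ref{main}). For temperature steps, Eq.~(\ref{front}) gives exponential pieces of the kind anticipated in Ref.~\onlinecite{sasaki}.

The condition $w=\omega$ selects the depth $z_{\omega}=u-\lambda+O(1/\ell)$. In Eq.~(\ref{debye}), the kernel of $\chi'$ is a step of width $1/\ell$ at $z_{\omega}$. The kernel of $\chi''$ is $1/\{2\cosh[(\ell-u)(z-z_{\omega})]\}$, whose area is $\pi/[2(\ell-u)]$. On a measuring ramp or at the end of a stop, $z_{\omega}$ is below the front, so $u_{f}=u$ near $z_{\omega}$. Define $X'=T\chi'$, $X''=(2\ell/\pi)T\chi''$, and $a=(g-u)_{+}$. Equations (\ref{local}), (\ref{main}), and (\ref{front}) give, up to $O(\eta)$,
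\begin{eqnarray}
X'&=&\int\nu(dg)\,e^{-\Phi},\quad X''=\int\nu(dg)\,a\,e^{-\Phi},\label{chi}\\
\Phi&=&\int_{u-\lambda}^{\infty}(g-u_{f}(z))_{+}\,dz .\label{Phi}
\end{eqnarray}
All the equalities and inequalities that follow refer to these limiting functions. Every protocol is now reduced to reading off $u_{f}(z)$.

\subsection{\label{resC}Isothermal relaxation and $\omega t$ scaling}

The system is cooled at the rate $r_{q}$ and held at $u$ for a time $t=t_{0}e^{\ell\sigma}$. Then $u_{f}=u$ for $z<u+\sigma$, and $u_{f}=z+\kappa$ above. Hence
\begin{equation}
\Phi=(\lambda+\sigma)a+\tfrac12(a-\sigma-\kappa)_{+}^{2}.
\label{iso}
\end{equation}
With $T_{0}=T$, $\epsilon=(1-T/T_{g})_{+}$, and $t_{q}=T/(r_{q}L)$, this reads
\begin{equation}
e^{-\Phi}=(\omega t)^{-\epsilon}\exp\Big\{-\frac{L}{2}\Big[\epsilon-\frac{\ln (t/t_{q})}{L}\Big]_{+}^{2}\Big\}.
\end{equation}
A unit therefore obeys $\omega t$ scaling if and only if $t\ge t_{q}e^{\epsilon L}$. Its frequency exponent is $\epsilon$, while its time exponent is
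\begin{equation}
b=\min\big[\epsilon,\ L^{-1}\ln(t/t_{q})\big]\le\epsilon .
\label{b}
\end{equation}

An instantaneous quench provides a check. The known long-time hop rate\cite{dean,monthus} is $R=\sin(\pi\epsilon)(t/\tau_{0})^{-\epsilon}/[\pi\Gamma(2-\epsilon)\tau_{0}]$. With $p=R\rho/w$ in the shallow traps, it gives
\begin{equation}
F(z_{\omega})=\frac{\sin\pi\epsilon}{\pi\epsilon\,\Gamma(1-\epsilon)}(\omega t)^{-\epsilon}.
\label{check}
\end{equation}
The prefactor is $1+O(1/\ell)$, in agreement with Eq.~(\ref{main}).

\subsection{\label{resD}Shape of the aging dip for a single stop}

The system is cooled and reheated at the rate $r$. Without a stop, $u_{f}=\max(u,z)$ on both branches, and
\begin{equation}
\Phi_{0}=\lambda a+\tfrac12a^{2}.
\label{ref}
\end{equation}
We now insert a stop at $T_{s}$ during the cooling and choose $T_{0}=T_{s}$. The stop replaces $u_{f}=z$ by $u_{f}=0$ for $0<z<\sigma$. Reheating to $u>0$ erases the part with $z<u$. Thus $\Phi=\Phi_{0}+\Delta\Phi$, where
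\begin{equation}
\Delta\Phi=\int_{u_{+}}^{\sigma}\min(g_{+},z)\,dz\quad (u<\sigma),
\label{dPhi}
\end{equation}
and $\Delta\Phi=0$ for $u\ge\sigma$. The dips $D=X_{ref}-X$ are
\begin{eqnarray}
D'(u)&=&\int\nu(dg)\,e^{-\lambda a-a^{2}/2}\,(1-e^{-\Delta\Phi}),\nonumber\\
D''(u)&=&-\partial D'/\partial\lambda .
\label{dip}
\end{eqnarray}
This is the complete line shape. It ends at $u=\sigma$ on the high-$T$ side. The fractional depth never exceeds $1-e^{-\sigma^{2}/2}$. Below $T_{s}$ the cooling and reheating curves are the same.

On the low-$T$ side put $v=-u=\ell(T_{s}-T)/T$. Only units with $g>0$ contribute, and for them $a=g+v$. The factor
\begin{equation}
\psi(g)=1-\exp\Big[-\int_{0}^{\sigma}\min(g_{+},z)\,dz\Big]
\label{psi}
\end{equation}
does not depend on $v$. Therefore
\begin{equation}
D'(-v)=D'(0)\,e^{-\lambda v-v^{2}/2}\,\langle e^{-gv}\rangle ,
\label{laplace}
\end{equation}
where the average has the weight $\nu(dg)\psi(g)e^{-\lambda g-g^{2}/2}$. The mean $\bar g=\langle g\rangle$ equals the measurable ratio $D''(0)/D'(0)$. Jensen's inequality and $g>0$ give
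\begin{equation}
e^{-(\lambda+\bar g)v-v^{2}/2}\le\frac{D'(-v)}{D'(0)}\le e^{-\lambda v-v^{2}/2}.
\label{bounds}
\end{equation}
So the dip falls off as a Gaussian on the scale $T_{s}/\sqrt{L}$. This is much wider than the scale $T_{s}/L$ on which the Arrhenius rates change.

Differentiation of Eq.~(\ref{dip}) for $u<0$ gives $\partial_{u}D'=\lambda D'+D''$. For $\Delta\chi=\chi-\chi_{ref}$, to leading order in $1/\ell$,
\begin{equation}
T\frac{d\Delta\chi'}{dT}=\ln(\omega t_{0})\,\Delta\chi'+\frac{2L}{\pi}\Delta\chi''\quad(T<T_{s}).
\label{identity}
\end{equation}
Equations (\ref{bounds}) and (\ref{identity}) hold for every spectrum and every wait time. The only material parameter in them is $\ln\tau_{0}$.

For a wide flat band, $\nu(dg)=\nu_{0}dg$, we split the integral at $g=\sigma$. With $M(x)=\int_{0}^{\infty}e^{-xy-y^{2}/2}dy$ and $x=\lambda+v+\sigma$, the result is
\begin{eqnarray}
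D'(-v)&=&\nu_{0}e^{-\lambda v-v^{2}/2}\Big\{M(\lambda+v)-\frac1x\nonumber\\
&&+\,e^{-\sigma x}\Big[\frac1x-M(x)\Big]\Big\}.
\end{eqnarray}

We next consider the depth at $T_{s}$. On reheating to $T_{s}$, the profile $u_{f}(z)$ is the one left at the end of the stop. The reference profile is the one left by a stop with $\sigma=0$. This remains true if both runs are cooled at the rate $r_{q}$. \emph{The depth thus equals the isothermal decay between the times $t_{0}$ and $t_{s}$.} For slow cooling, Eq.~(\ref{iso}) gives
\begin{equation}
\frac{dD'(0)}{d\ln t_{s}}=\frac{1}{\ell}\int\nu(dg)\min(g_{+},\sigma)\,e^{-\Phi}.
\end{equation}
This slope vanishes at both small and large $\sigma$. The depth starts as $\ln^{2}(t_{s}/t_{0})$ and finally saturates. A law linear in $\ln t_{s}$ describes the region around the largest slope.

\subsection{\label{resE}Crossover between cumulative aging and the aging dip}

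We keep the protocol of Sec.~\ref{resD} and assume that $\nu$ has some weight at $g>0$. For $u\le0$, let $\delta(u)=D''/X''_{ref}$ be the fractional reduction of $\chi''$. We call the aging cumulative down to $u_{1}<0$ if this reduction is fully retained, $\delta(u_{1})=\delta(0)$.

\emph{The function $\delta$ never increases on cooling. The aging is cumulative down to $u_{1}$ if and only if (i) $\nu$ has no weight in $u_{1}<g\le0$, and (ii) its weight at $g>0$ is either a single line or lies entirely in $g\ge\sigma$.}

To prove this, put $k(y)=y_{+}e^{-\lambda y-y^{2}/2}$. By Eq.~(\ref{dip}), $\delta(u)$ is the mean of $\psi$ in the probability measure $m_{u}(dg)\propto k(g-u)\nu(dg)$. Take $u_{1}<u_{2}\le0$, and put $q(g)=k(g-u_{2})/k(g-u_{1})$ for $g>u_{1}$. Then
\begin{equation}
\delta(u_{2})-\delta(u_{1})=
\frac{\big\langle[\psi(g)-\psi(g')][q(g)-q(g')]\big\rangle}{2\langle q\rangle},
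\label{cov}
\end{equation}
where $g$ and $g'$ are averaged independently over $m_{u_{1}}$. The function $q$ vanishes for $g\le u_{2}$. It increases strictly for $g>u_{2}$, because $\ln k$ is strictly concave. The function $\psi$ vanishes for $g\le0$, increases strictly for $0<g<\sigma$, and is constant for $g\ge\sigma$. The product in Eq.~(\ref{cov}) is therefore nonnegative, and it is positive whenever $\psi(g)\ne\psi(g')$. Hence $\delta(u_{2})\ge\delta(u_{1})$, with equality exactly when $\psi$ takes a single value on the weight of $\nu$ above $u_{1}$. By the form of $\psi$, this is conditions (i) and (ii).

In the opposite case the reduction is lost rapidly. Suppose that $\nu$ has a density of at least $\nu_{0}$ in $-v<g<1-v$, with $v\ge1$. Since $k(y)$ decreases for $y\ge1$, we have $D''(-v)\le k(v)$, and
\begin{equation}
\delta(-v)\le\frac{v\,e^{-\lambda v-v^{2}/2}}{\nu_{0}\int_{0}^{1}k(y)\,dy}.
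\label{rejuv}
\end{equation}

Consider a band that ends at $T_{cl}$, together with a line at $T_{cu}$. For a stop between them, $\delta$ is constant from $T_{s}$ down to $T_{cl}$, and it begins to fall exactly at $T_{cl}$. For a stop inside the band, $\delta$ falls as soon as the cooling resumes, and it obeys Eq.~(\ref{rejuv}).

Note that $D''$ itself decays at low $T$ even for a single line, because $X''_{ref}$ does. A minimum in $\Delta\chi''$ can thus accompany perfectly cumulative aging. The two regimes are distinguished by the ratio $\delta$.

\subsection{\label{resF}Aging dips for multiple stops}

Let slow cooling be interrupted at $u_{1}>u_{2}>\cdots$, with exponents $\sigma_{j}$. If $u_{j+1}+\sigma_{j+1}\le u_{j}$, the stops alter $u_{f}$ on disjoint intervals. Then $\Delta\Phi=\sum_{j}\Delta\Phi_{j}$, where each term is Eq.~(\ref{dPhi}) with the origin shifted to $u_{j}$. It is these exponents that add. For two stops,
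\begin{equation}
D'_{1}+D'_{2}-D'_{12}=\int\nu(dg)\,e^{-\Phi_{0}}\prod_{j=1}^{2}(1-e^{-\Delta\Phi_{j}}).
\end{equation}
For any number of stops, the inclusion-exclusion inequalities and $\Delta\Phi_{j}\le\sigma_{j}^{2}/2$ give
\begin{equation}
0\le\sum_{j}D_{j}-D_{12\cdots}\le\sum_{i<j}(1-e^{-\sigma_{j}^{2}/2})D_{i}
\label{super}
\end{equation}
for both components. Near the lower stop $j$, the dip $D_{i}$ of the upper stop is already on its Gaussian flank, so the deviation from superposition is small.

\subsection{\label{resG}Hysteresis and repeated heating scans}

The reference heating curve of Ref.~\onlinecite{suzuki} was taken after a quench. For this curve $u_{f}=u$ for $z<u$, and $u_{f}=z+\kappa$ above. Thus
\begin{equation}
\Phi_{refh}=\lambda a+\tfrac12(a-\kappa)_{+}^{2}\le\Phi_{0}.
\label{hyst}
\end{equation}
The slow cooling curve never lies above this heating curve, whatever the spectrum.

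Now let the system be quenched to $T_{s}$, aged, and cooled further. It is then scanned slowly up and down, with increasing turning points. Let $u^{*}$ be the highest turning point so far. If $u^{*}\ge\sigma$, no trace of the stop remains in $u_{f}$. However, the slow return from $u^{*}$ has replaced $u_{f}=z+\kappa$ by $u_{f}=z$ below $u^{*}$. On the next scan, for $u<u^{*}$,
\begin{equation}
\Phi-\Phi_{refh}=\int_{u}^{u^{*}}\min[(g-z)_{+},\kappa]\,dz .
\label{cycle}
\end{equation}
For $\kappa>0$ this increases with $u^{*}$ for all units with $g>u^{*}$. The difference from the quenched reference is thus a trough that becomes deeper and wider with every cycle, \emph{although the memory of the stop has been erased}. For $0<u^{*}<\sigma$, in contrast, a cycle lowers $\Phi$ at $T_{s}$ by $\int_{0}^{u^{*}}\min(g_{+},z)\,dz$, and the dip becomes shallower there.

\section{\label{dis}DISCUSSION}

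\begin{table}
\caption{\label{tab}Calculated high-$T$ edge of the dip and upper bound on its fractional depth for slow cooling. $T_{s}=6.0$ K, $r=1.3$ K/h, and $\tau_{0}=10^{-13}$ s.}
\begin{ruledtabular}
\begin{tabular}{llll}
$t_{s}$ (s) & $\sigma$ & edge (K) & $1-e^{-\sigma^{2}/2}$\\
\hline
$1\times10^{4}$ & 0.51 & 6.6 & 0.12\\
$3\times10^{4}$ & 0.70 & 6.8 & 0.22\\
$1\times10^{5}$ & 0.90 & 7.1 & 0.33\\
\end{tabular}
\end{ruledtabular}
\end{table}

The GIC was measured at 0.1 Hz with $r=1.3$ K/h. We take $T_{0}=6.0$ K and assume $\tau_{0}=10^{-13}$ s. This gives $t_{0}\simeq460$ s, $L\simeq36$, and $\lambda\simeq0.95$. Further values are listed in Table~\ref{tab}. For slow cooling, Eq.~(\ref{bounds}) predicts that $|\Delta\chi'|$ falls to half its value at $T_{s}$ within about 0.5 K below $T_{s}$. These numbers are estimates, since $\eta\simeq0.3$ and we have not evaluated the constants in the error bound. For comparison, the prefactor in Eq.~(\ref{check}) is 0.87 at $\epsilon=0.15$.

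The theory compares with the data below $T_{cl}$ as follows. (i) The measured cooling and reheating curves coincide below $T_{s}$, and the hysteresis is negative, as Eqs.~(\ref{dip}) and (\ref{hyst}) require. (ii) The published isothermal fit of $\chi'$ has the aging part $4.266\,t^{-0.079}$. Between $2\times10^{3}$ and $5\times10^{4}$ s it falls by 0.16 per unit of $\ln t$. By Sec.~\ref{resD} this should equal the slope of the dip depth. The measured slope, $0.129\pm0.015$, is about 20\% lower. (iii) The fitted time exponents, 0.079--0.102, are all below the frequency exponent $0.144\pm0.003$. This departure from $\omega t$ scaling has the sign given by Eq.~(\ref{b}). (iv) Dips written at 7 and 6 K for $3\times10^{4}$ s were found to superpose. For these stops and slow cooling, Eqs.~(\ref{bounds}) and (\ref{super}) limit the deviation in $\chi'$ at 6 K to about 7\% of the upper dip. (v) The growth of the trough under repeated scans follows from Eq.~(\ref{cycle}) for turning points above about 6.8 K. If this explanation is right, the same trough will appear when the stop is omitted.

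Some observations are not reproduced. The measured dip also deepens for the lowest turning points. Its bottom is at 5.9 K, whereas $D'$ in Eq.~(\ref{dip}) is still rising at $T_{s}$. The hysteresis is positive above 7.2 K, which Eq.~(\ref{hyst}) excludes for every spectrum. In CuMn a second, colder stop weakens the first memory,\cite{freedberg} and this does not occur in Eq.~(\ref{Phi}).

The positive hysteresis calls for an additional process, such as the domain growth proposed in Ref.~\onlinecite{suzuki}. Its change of sign, however, need not mark a transition. Suppose that $\chi$ decreases strictly with a single age $\xi$, and that $d\xi/dt=c(T)>0$. Slow cooling from $T_{2}$ gives $r\xi=\int_{T}^{T_{2}}c\,dT'$. Heating after an instantaneous quench to $T_{1}$ gives $r\xi=\int_{T_{1}}^{T}c\,dT'$. The cooling curve then lies above the heating curve at high $T$ and below it at low $T$. They cross once, where the two integrals are equal, although the mechanism is the same on both sides.

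The identification of $T_{cl}$ with a band edge is a hypothesis about the GIC. It can be tested by making a stop above $T_{cl}$ and measuring $\delta(T)$ against a reference with the same cooling rate, after removal of any background that does not age. The theory predicts a plateau that ends at $T_{cl}$. Equation (\ref{identity}) tests the model itself, and such a background cancels from it. Both tests apply equally to reentrant ferromagnets\cite{vincent} and relaxors.\cite{chao}

\section{CONCLUSION}

The trap model has been solved near its glass temperature for an arbitrary thermal history of bounded variation, with a uniform error bound. The solution replaces the empirical rules for the depth, superposition, and $\omega t$ scaling of aging dips by explicit formulas. The dip has a Gaussian flank of width $T_{s}/\sqrt{L}$, on which $\Delta\chi'$ and $\Delta\chi''$ are related independently of the spectrum of glass temperatures. Cumulative aging requires a gap in this spectrum, and it gives way to an aging dip at the lower edge of the gap. This provides a testable account of the crossover at $T_{cl}$ in stage-2 CoCl$_{2}$ GIC.

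\begin{thebibliography}{99}
\bibitem{jonason}K. Jonason, E. Vincent, J. Hammann, J.-P. Bouchaud, and P. Nordblad, Phys. Rev. Lett. \textbf{81}, 3243 (1998).
\bibitem{jonsson}T. Jonsson, K. Jonason, P. J\"onsson, and P. Nordblad, Phys. Rev. B \textbf{59}, 8770 (1999).
\bibitem{vincent}E. Vincent, V. Dupuis, M. Alba, J. Hammann, and J.-P. Bouchaud, Europhys. Lett. \textbf{50}, 674 (2000).
\bibitem{chao}L. K. Chao, E. V. Colla, and M. B. Weissman, Phys. Rev. B \textbf{74}, 014105 (2006).
\bibitem{suzuki}M. Suzuki and I. S. Suzuki, arXiv:0809.4723.
\bibitem{janus}M. Baity-Jesi et al., Nat. Phys. \textbf{19}, 978 (2023).
\bibitem{paga}I. Paga et al., \emph{Quantifying memory in spin glasses}, arXiv:2307.02224.
\bibitem{freedberg}J. Freedberg, W. J. Meese, J. He, D. L. Schlagel, E. D. Dahlberg, and R. L. Orbach, \emph{Memory and rejuvenation in glassy systems}, arXiv:2305.17296.
\bibitem{bouchaud92}J.-P. Bouchaud, J. Phys. I France \textbf{2}, 1705 (1992).
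\bibitem{monthus}C. Monthus and J.-P. Bouchaud, J. Phys. A \textbf{29}, 3847 (1996).
\bibitem{dean}J.-P. Bouchaud and D. S. Dean, J. Phys. I France \textbf{5}, 265 (1995).
\bibitem{nemoto}M. Sasaki and K. Nemoto, arXiv:cond-mat/0002024.
\bibitem{microscope}J.-P. Bouchaud, V. Dupuis, J. Hammann, and E. Vincent, Phys. Rev. B \textbf{65}, 024439 (2001).
\bibitem{bertin}E. Bertin and J.-P. Bouchaud, arXiv:cond-mat/0112187.
\bibitem{sales}M. Sales and J.-P. Bouchaud, Europhys. Lett. \textbf{56}, 181 (2001).
\bibitem{kovacs}E. Bertin, J.-P. Bouchaud, J.-M. Drouffe, and C. Godr\`eche, arXiv:cond-mat/0306089.
\bibitem{sasaki}M. Sasaki, V. Dupuis, J.-P. Bouchaud, and E. Vincent, arXiv:cond-mat/0205137.
\bibitem{dyre}J. C. Dyre, Phys. Rev. Lett. \textbf{58}, 792 (1987); Phys. Rev. B \textbf{51}, 12276 (1995).
\bibitem{kahr}A. J. Kovacs, J. J. Aklonis, J. M. Hutchinson, and A. R. Ramos, J. Polym. Sci., Polym. Phys. Ed. \textbf{17}, 1097 (1979).
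\bibitem{prados}A. Prados and J. J. Brey, arXiv:cond-mat/0103325.
\end{thebibliography}

\end{document}
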